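\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal Finite-Length Scaling for\\ Polar Codes over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polar codes of Mori and Tanaka use $n$ stages of a $q\times q$ Reed-Solomon kernel and have length $N=q^n$. Pfister and Urbanke proved that, for large $q$, their gap to capacity on the $q$-ary erasure channel is $O(N^{-1/2+\delta})$. We replace this bound by a two-sided estimate. Under successive cancellation decoding with a constant or polynomially small failure probability $P$, the gap has order $\kappa^n\sqrt{(D+\ln(1/P))/N}$, where $\kappa\approx1.6147$ and $D=\sum_{j=0}^{n-1}\min\{2^j,\ln q\}$. This holds up to a factor $N^{O(1/\sqrt q)}$, which is bounded when $q\ge\ln^2N$. For constant $P$, the gap has the optimal order $N^{-1/2}$, with no loss in the exponent and no logarithmic factor, if and only if $n$ stays bounded. We also identify the leading constant when $n$ is fixed and when $\ln\ln q\ll n\ll\sqrt q/\ln q$.

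The achievability proof replaces the union bound by a chaining argument, and it extends to small alphabets. Over every finite field, including $\F_2$, and for every $\delta>0$, we obtain polar codes with gap $O(N^{-1/2})$ on the erasure channel and decoding complexity $O(N^{1+\delta})$.
\end{abstract}

\section{Introduction}

A code that operates close to capacity has to be long, and finite-length scaling measures how long. On an erasure channel with erasure probability $\epsilon$, the best codes of length $N$ and block error probability $P$ have rate $1-\epsilon-(Q^{-1}(P)+o(1))\sqrt{\epsilon(1-\epsilon)/N}$, where $Q$ is the Gaussian tail function~\cite{Strassen,PPV}. For $P<\frac12$, the optimal gap to capacity therefore has order $N^{-1/2}$.

Polar codes reach capacity under successive cancellation (SC) decoding~\cite{Arikan}, but with the original kernel their gap on the erasure channel is roughly $N^{-0.276}$~\cite{HAU,MHU}. Pfister and Urbanke~\cite{PU} showed that the Reed-Solomon (RS) kernels of Mori and Tanaka~\cite{MT} do much better. On the $q$-ary erasure channel (QEC) they give a gap of $O(N^{-1/2+\delta})$, once $q$ is large in terms of $\delta$. The same bound was later obtained with large random kernels, for the binary erasure channel by Fazeli, Hassani, Mondelli, and Vardy~\cite{FHMV}, and for binary-input symmetric channels by Guruswami, Riazanov, and Ye~\cite{GRY}. Wang and Duursma~\cite{WD18,WD19} combined it with a near-optimal decay of the error probability and extended it to all discrete memoryless channels. A gap of $N^{-1/2+\delta}$ has recently been established for bitwise decoding of Reed-Muller codes as well~\cite{RM}.

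All of these bounds lose a factor $N^\delta$. To our knowledge, no bound of order $N^{-1/2}$ was known for a polar code with more than one stage. One obstacle is that the block error probability is usually estimated by a union bound over the effective channels. Bastani Parizi and Telatar~\cite{BT} showed that the erasure events of these channels are almost uncorrelated for the $2\times2$ kernel, which makes the union bound tight. We will see that large kernels behave differently.

In the first part of this paper, we determine the gap of the Mori-Tanaka codes of length $N=q^n$ on the QEC. One stage turns a QEC with erasure probability $x$ into $q$ such channels, with erasure probabilities~\cite{MT}
\begin{equation}
\psi_i(x)=\Pr\big(\Bin(q,x)>i\big),\qquad i\in\cQ\triangleq\{0,1,\ldots,q-1\}.\label{eq:psi}
\end{equation}
Theorem~\ref{thm:fraction} is a two-sided and sharper form of the main theorem of~\cite{PU}, and it confirms the constant $\kappa$ predicted there by a Gaussian heuristic. Theorem~\ref{thm:main}, our main result, treats the true block failure probability and the best information set. It shows that the gap exceeds $N^{-1/2}$ by two factors. The first is $\kappa^n$ and counts the unpolarized channels. The second is $\sqrt D$, where $D$ measures, on a logarithmic scale, how many of them fail independently. For bounded $n$, both factors stay bounded as $q$ grows. Thus, these explicit codes have the optimal scaling over alphabets of size $N^{1/n}$, for every fixed $n$.

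In Section~\ref{sec:fixed}, we keep the field fixed and let the kernel grow. Theorem~\ref{thm:fixed} shows that $n$ stages of a random kernel again give a gap of $O(N^{-1/2})$. This removes the $\delta$ from the gap in~\cite{FHMV}, at the price of decoding complexity $O(N^{1+2/n})$ in place of $O(N\log N)$.

\section{The Polarization Process and Its Erasure Events}

Throughout, $\epsilon\in(0,1)$ and $\gamma>0$ are fixed. The letters $c$ and $C$ denote positive constants that depend at most on $\epsilon$ and $\gamma$ and may change from line to line. The same goes for the constants in $O(\cdot)$. Unless stated otherwise, $q$ is a prime power with $q\ge q_0(\epsilon,\gamma)$.

The effective channels after $k$ stages are indexed by words $w\in\cQ^k$. Let $E_w$ indicate that channel $w$ is erased, given all earlier input symbols. As in~\cite{BT}, we follow these indicators jointly. For the empty word, $E_\emptyset$ is Bernoulli$(\epsilon)$. The next stage combines $q$ independent copies $(E_w^{(j)})_{w\in\cQ^k}$ of the whole family. The last $q-i$ rows of the kernel generate an MDS code of distance $i+1$, so
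\begin{equation}
E_{wi}=\ind\{S_w>i\},\qquad S_w\triangleq E_w^{(1)}+\cdots+E_w^{(q)}.\label{eq:rec}
\end{equation}
We write $x_w=\Pr(E_w=1)$, so that $x_{wi}=\psi_i(x_w)$. Let $X_k$ be the value of $x_w$ at a uniformly random $w\in\cQ^k$. Then $\E X_k=\epsilon$.

The SC decoder fails exactly when $E_w=1$ for some $w$ in the information set. For $P\in[N^{-\gamma},\frac14]$, let $\Delta$ be the smallest gap $1-\epsilon-R$ among information sets with failure probability at most $P$, where $R$ is the rate. Put $m=n-1$. For $v\in\cQ^m$, let $r_v$ be the smallest $i$ such that $vi$ carries information, and $r_v=q$ if there is none. By~\eqref{eq:rec}, nothing is lost by using all $vi$ with $i\ge r_v$. Hence
\begin{equation}
N\Delta=\min\Big\{\sum_{v\in\cQ^m}(r_v-qx_v)\ :\ r_v\in\{0,\ldots,q\},\ \Pr(S_v>r_v\text{ for some }v)\le P\Big\}.\label{eq:gap}
\end{equation}

\begin{defn}
Let $V(x)=\sqrt{x(1-x)}$ and $W(x)=1/\ln(1/V(x))$, with $W(0)=W(1)=0$. Define
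\[
(Tg)(x)\triangleq\frac1{\sqrt q}\sum_{i\in\cQ}g(\psi_i(x)),\qquad
A_k\triangleq(T^kV)(\epsilon)=q^{k/2}\,\E V(X_k),\qquad
\kappa\triangleq\int_{-\infty}^\infty V(Q(z))\,\dd z\approx1.6147 .
\]
The constant $\kappa$ is called $\mathfrak m(\frac12)$ in~\cite{PU}. We also use the abbreviations
\[
D\triangleq\sum_{j=0}^{n-1}\min\{2^j,\ln q\},\qquad t\triangleq\ln\frac1P,\qquad\alpha\triangleq\frac{\ln q}{\sqrt q},
\]
and we write $\sigma=\sqrt q\,V(x)$ and $\sigma_w=\sqrt q\,V(x_w)$.
\end{defn}

The first lemma describes one stage and the second describes many.

\begin{lem}\label{lem:quantile}
Let $k_x(z)=|\{i\in\cQ:\psi_i(x)>Q(z)\}|$. For every integer $q\ge2$ and every $x\in(0,1)$,
\begin{align}
|k_x(z)-qx-\sigma z|&\le1+z^2&&\text{for all real }z,\label{eq:q1}\\
|k_x(z)-qx-\sigma z|&\le Cz^2\,W(x)\ln q&&\text{for }z\ge\tfrac12.\label{eq:q2}
\end{align}
\end{lem}
\begin{IEEEproof}
See Section~\ref{sec:onestep}.
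\end{IEEEproof}

\begin{lem}\label{lem:moments}
For all $k\ge0$,
\[
A_{k+1}=(\kappa+O(\alpha))A_k,\qquad q^{k/2}\,\E W(X_k)\le CA_k,\qquad T^kV\le C(\kappa+C\alpha)^kV .
\]
In particular, $\frac32A_k\le A_{k+1}\le2A_k$ and $A_{n-1}=V(\epsilon)\,\kappa^{n-1}N^{O(1/\sqrt q)}$.
\end{lem}
\begin{IEEEproof}
See Section~\ref{sec:moments}.
\end{IEEEproof}

\begin{thm}\label{thm:fraction}
For all $n\ge1$ and $z\ge\frac12$,
\[
\Pr\big(X_n>Q(z)\big)=\epsilon+\frac{A_{n-1}}{\sqrt N}\big(z+O(\alpha z^2)\big),\qquad
A_{n-1}=\sqrt{\epsilon(1-\epsilon)}\;\kappa^{n-1}N^{O(1/\sqrt q)} .
\]
Here $q_0$ and the implied constants depend only on $\epsilon$.
\end{thm}
\begin{IEEEproof}
The left side equals $\frac1q\E\,k_{X_m}(z)$. Apply~\eqref{eq:q2} and then Lemma~\ref{lem:moments}. Neither involves $\gamma$.
\end{IEEEproof}

\begin{rem}
For $Q(z)=N^{-\gamma}$, the excess over $\epsilon$ is at most $CN^{-\frac12+\frac{\ln\kappa}{\ln q}+\frac C{\sqrt q}}\ln N$. The exponent in~\cite[Theorem~6]{PU}, optimized over its free parameter, is $-\frac12+\Theta(\frac{\ln\ln q}{\ln q})$. Taking $z=\frac12$ shows that the term $\frac{\ln\kappa}{\ln q}$ cannot be improved.
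\end{rem}

The next two lemmas pass from individual channels to the whole block.

\begin{lem}\label{lem:ach}
If $n<\ln q$, then $\Delta\le CA_{n-1}\sqrt{(D+t)/N}$.
\end{lem}
\begin{IEEEproof}
See Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{lem}\label{lem:conv}
If $\ln N\le\sqrt q\ln q$, then $\Delta\ge cA_{n-1}\sqrt{(D+t)/N}$. If in addition $q\to\infty$ and $n/\ln\ln q\to\infty$, then $\Delta\ge(1-o(1))A_{n-1}\sqrt{(\ln N+2t)/N}$.
\end{lem}
\begin{IEEEproof}
See Section~\ref{sec:conv}.
\end{IEEEproof}

We can now state the main result.

\begin{thm}\label{thm:main}
Consider the Mori-Tanaka codes of length $N=q^n$ on the QEC with erasure probability $\epsilon$, under SC decoding with failure probability at most $P\in[N^{-\gamma},\frac14]$.
\begin{enumerate}
\item[(a)] For all $q\ge q_0$ and $n\ge1$,
\[
c\,N^{-C/\sqrt q}\;\kappa^n\sqrt{\frac{D+\ln(1/P)}N}\;\le\;\Delta\;\le\;C\,N^{C/\sqrt q}\;\kappa^n\sqrt{\frac{D+\ln(1/P)}N}.
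\]
\item[(b)] If $q\to\infty$, $n/\ln\ln q\to\infty$, and $\ln N=o(\sqrt q)$, then
\[
\Delta=(1+o(1))\,\kappa^{n-1}\sqrt{\frac{\epsilon(1-\epsilon)\ln(N/P^2)}N}.
\]
\item[(c)] For fixed $n$ and $P$, there is a constant $c_n(P)\in(0,\infty)$, independent of $\epsilon$ and given by~\eqref{eq:cn}, such that
\[
\Delta=(c_n(P)+o(1))\sqrt{\frac{\epsilon(1-\epsilon)}N}\qquad\text{as }q\to\infty .
\]
\end{enumerate}
\end{thm}
\begin{IEEEproof}
(a) For $n<\ln q$, the upper bound follows from Lemmas~\ref{lem:moments} and~\ref{lem:ach}. For $n\ge\ln q$, use the channels with $x_w\le P/N=Q(z)$ and the union bound. Then $z\le C\sqrt{\ln N}$ and $D\ge\frac12\ln N$. Also $\ln q\le\sqrt{\ln N}$, so $1+C\alpha z\le N^{C/\sqrt q}$. Theorem~\ref{thm:fraction} gives the upper bound.

Every information channel has $x_w\le P<Q(\frac12)$. Thus, Theorem~\ref{thm:fraction} with $z=\frac12$ gives
\begin{equation}
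\Delta\ge\frac{A_{n-1}}{4\sqrt N}\qquad\text{for all }n.\label{eq:base}
\end{equation}
If $\ln N>\sqrt q\ln q$, then $\sqrt{D+t}\le C\sqrt{\ln N}\le CN^{1/\sqrt q}$, and~\eqref{eq:base} implies the lower bound. Otherwise, use Lemma~\ref{lem:conv}.

(b) Here $A_{n-1}=(1+o(1))V(\epsilon)\kappa^{n-1}$, and the lower bound is Lemma~\ref{lem:conv}. For the upper bound, fix $\delta>0$ and use the channels with $x_w\le u\triangleq PN^{-1/2-\delta}$. For $x\le u$, one has $x\le u\ln(1/u)W(x)$. By Lemma~\ref{lem:moments}, the failure probability is at most $Cu\ln(1/u)\sqrt NA_n$. This is eventually below $P$ because $A_n\le2^n=N^{o(1)}$. Finally, $z=Q^{-1}(u)$ satisfies $z^2\le(1+2\delta)\ln N+2t$ and $\alpha z\to0$. Apply Theorem~\ref{thm:fraction} and let $\delta\to0$.

(c) See the Appendix.
\end{IEEEproof}

\begin{cor}
Fix $P\in(0,\frac14]$. Along any sequence of these codes with $q\ge q_0$ and $N\to\infty$, one has $\Delta=O(N^{-1/2})$ if and only if $n$ is bounded.
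\end{cor}
\begin{IEEEproof}
If $n$ is bounded, then so are $D$ and $N^{C/\sqrt q}$. Conversely, \eqref{eq:base} gives $\sqrt N\Delta\ge c(3/2)^n$.
\end{IEEEproof}

\subsection{Examples}

\begin{example}
For $n=1$ the code is an RS code and $c_1(P)=Q^{-1}(P)$. For $n=2$ it is a generalized concatenated code over an alphabet of size $\sqrt N$, of a kind studied for storage~\cite{BH}. It has at least $cN^{1/4}$ last-stage kernels with $x_v\in[\frac14,\frac34]$, and yet its gap is $O(N^{-1/2})$.
\end{example}

\begin{example}
If $2^{n-1}\le\ln q$, then $D=2^n-1$, and for constant $P$ the gap has order $(\sqrt2\kappa)^n/\sqrt N$. If instead $q$ has order $\ln^2N$, then the gap has order $\kappa^n\sqrt{\ln N/N}$.
\end{example}

\begin{example}
For fixed $q\ge q_0$ and $n\to\infty$, every limit point of $\ln\Delta/\ln N$ equals $-\frac12+\frac{\ln\kappa}{\ln q}+O(q^{-1/2})$.
\end{example}

\section{Erasure Channels with Large Alphabets}

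\subsection{Heuristic Picture}

This subsection is only motivation. Suppose that each $r_v$ in~\eqref{eq:gap} lies $z$ standard deviations above the mean of $S_v$. The gap is then $zA_{n-1}/\sqrt N$, and the question is how large $z$ must be. If the $S_v$ were independent, then $z$ would have order $\sqrt{\ln N}$.

They are far from independent, because the events $E_{wi}=1$ and $E_{w(i+1)}=1$ are nested and almost equal. Later stages pull such events apart, but slowly. If two inputs of a threshold function disagree in a fraction $d$ of their positions, then the outputs disagree with probability about $\sqrt d$. A difference created $j$ stages before the end is therefore visible only if it exceeds roughly $\exp(-2^j)$. That stage offers about $\min\{\exp(2^j),\sqrt q\}$ distinguishable choices. The logarithm of the total number of choices has order $D$, which suggests $z\approx\sqrt D$.

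\subsection{Estimates for One Stage}\label{sec:onestep}

We use Bernstein's inequality in the following form~\cite{BLM}. If $Y$ is a sum of independent centered variables bounded by $b$ in absolute value, and $\Var Y\le a$, then
\begin{equation}
\Pr(Y\ge y)\le e^{-y^2/(2a+by)},\qquad\Pr\big(|Y|>\sqrt{2a\tau}+b\tau\big)\le2e^{-\tau}\qquad(y,\tau>0).\label{eq:bern}
\end{equation}
The largest atom $p_*$ of $S\sim\Bin(q,x)$ lies between $c/(1+\sigma)$ and $C/(1+\sigma)$, and it is attained at a mode $\mu$ with $|\mu-qx|\le1$. The binomial law is log-concave, so its hazard rates are monotone. This gives
\begin{equation}
\Pr(S=k)\ge p_*\Pr(S\ge k)\quad(k\ge\mu),\qquad\Pr(S=k)\ge p_*\Pr(S\le k)\quad(k\le\mu).\label{eq:hazard}
\end{equation}
We also note that $\psi_i(x)=1-\psi_{q-1-i}(1-x)$ and $\psi_i(x)\le(qx)^{i+1}$. Since $x\le2V(x)^2$ for $x\le\frac12$, it follows that
\begin{equation}
qx\le V(x)\quad\text{and}\quad\psi_i(x)\le V(x)^{i+1}\qquad\text{if }x\le\tfrac12\text{ and }V(x)\le q^{-2}.\label{eq:tiny}
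\end{equation}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:quantile}]
Inequality~\eqref{eq:q1} is a bound of the same type as Tusn\'ady's lemma. Let $\mathrm{KL}(y\|x)$ be the divergence between Bernoulli laws, and let $\zeta(y)=\operatorname{sgn}(y-x)\sqrt{2q\,\mathrm{KL}(y\|x)}$ for $y\in[0,1]$. Zubkov and Serov~\cite{ZS}, following Alfers and Dinges, proved that
\[
Q\big(\zeta(\tfrac{i+1}q)\big)\le\psi_i(x)\le Q\big(\zeta(\tfrac iq)\big),\qquad i\in\cQ .
\]
(They have $x^q$ and $1-(1-x)^q$ in place of $Q(\zeta(1))$ and $Q(\zeta(0))$. This is stronger, because $Q(z)\le e^{-z^2/2}$ for $z\ge0$.) Let $y=\zeta^{-1}(z)$, with $y=0$ for $z<\zeta(0)$ and $y=1$ for $z>\zeta(1)$. Then $\psi_i(x)>Q(z)$ if $i+1<qy$, and $\psi_i(x)\le Q(z)$ if $i\ge qy$. Hence $|k_x(z)-qy|\le1$, and it remains to show that $|q(y-x)-\sigma z|\le z^2$.

Suppose that $z=\zeta(y)$. By Taylor's theorem, $\mathrm{KL}(y\|x)=(y-x)^2/(2V(\xi)^2)$ for some $\xi$ between $x$ and $y$. Thus $q(y-x)=az$ with $a=\sqrt q\,V(\xi)$. Since $|a^2-\sigma^2|\le q|y-x|=a|z|$, we get $|a-\sigma|\le|z|$, as required. If $z>\zeta(1)$, then $\sigma^2\le q(1-x)\le q\ln(1/x)\le z^2/2$. So $q(1-x)$ and $\sigma z$ both lie in $[0,z^2]$. The case $z<\zeta(0)$ is symmetric.

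If $V(x)\ge q^{-2}$, then $W(x)\ln q\ge\frac12$ and~\eqref{eq:q2} follows from~\eqref{eq:q1}. Otherwise $\sigma\le V(x)^{3/4}\le CW(x)$. If also $x\le\frac12$, then~\eqref{eq:tiny} gives $qx\le CW(x)$ and $k_x(z)\le W(x)\ln(1/Q(z))\le Cz^2W(x)$. If $x>\frac12$, then $q(1-x)\le V(x)\le CW(x)$, and $k_x(z)=q$ because $x^q\ge\frac12>Q(z)$. In both cases~\eqref{eq:q2} follows.
\end{IEEEproof}

For words of equal length, let $d(w,w')=\Pr(E_w\ne E_{w'})$, and let $\rho(w,w')$ be the correlation coefficient of $E_w$ and $E_{w'}$. The next two lemmas bound from both sides how quickly one stage separates two channels. They are versions of the classical square-root law for the noise sensitivity of majority~\cite{OD}. Iterating such bounds is familiar from recursive majority and other hierarchical functions~\cite{BKS,LM}.

\begin{lem}\label{lem:dist}
For all $i,i'\in\cQ$, one has $d(wi,w'i')\le|x_{wi}-x_{w'i'}|+C\sqrt{d(w,w')}/V(x_w)$.
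\end{lem}
\begin{IEEEproof}
Write $d=d(w,w')$ and $V=V(x_w)$. We may assume that $d\le V^2/2$. Then $p=\Pr(E_w=1\mid E_w=E_{w'})$ satisfies $p(1-p)\ge V^2/4$. Condition on the set of $j$ with $E^{(j)}_w\ne E^{(j)}_{w'}$ and on the values there. This determines $Y=S_w-S_{w'}$ and the number $M$ of remaining indices. Conditionally, $S_w$ is a shifted $\Bin(M,p)$ variable, so its atoms are at most $C/(V\sqrt{M+1})$.

The two outputs disagree on the events $\{i<S_w\le i'+Y\}$ and $\{i'+Y<S_w\le i\}$, whose probabilities differ by $|x_{wi}-x_{w'i'}|$. One of the two, determined by the sign of $i-i'-\E Y$, always allows at most $|Y-\E Y|$ values of $S_w$. Its probability is at most
\[
\frac CV\,\E\frac{|Y-\E Y|}{\sqrt{M+1}}\le\frac CV\sqrt{\Var Y\cdot\E\frac1{M+1}}\le\frac CV\sqrt{\frac{qd}{(q+1)(1-d)}},
\]
because $M\sim\Bin(q,1-d)$.
\end{IEEEproof}

\begin{lem}\label{lem:corr}
There are absolute constants $c_1\in(0,1)$ and $C_1$ with the following properties. Let $\rho(w,w')^2=1-\eta$ and $i,i'\in\cQ$.
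\begin{enumerate}
\item[(i)] $\rho(wi,wi')^2\le\exp(-c_1|i-i'|/\sqrt q)$.
\item[(ii)] $\rho(wi,w'i')^2\le1-\eta$.
\item[(iii)] If $\eta\sigma_w^2\ge C_1$, then $\rho(wi,w'i')^2\le\min\{1-c_1\sqrt\eta,\ (1-c_1\eta)(1-\eta)\}$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Write $x=x_w$ and $S=S_w$, and let $o_i=\psi_i(x)/(1-\psi_i(x))$. For $i<i'$, the events in (i) are nested, so their squared correlation is $o_{i'}/o_i$. By~\eqref{eq:hazard},
\[
1-\frac{o_k}{o_{k-1}}=\frac{\Pr(S=k)}{\Pr(S\ge k)\Pr(S\le k)}\ge p_*\ge\frac c{\sqrt q}.
\]
This proves (i).

Let $f=\ind\{S\ge k\}$ with $k=i+1$, viewed as a function of $q$ independent Bernoulli$(x)$ bits. Let $\hat f(I)$, for $I\subseteq\{1,\ldots,q\}$, be its coefficients in the orthonormal basis of products of standardized bits. Define $\hat g(I)$ in the same way for $E_{w'i'}$. The covariance of the two outputs is $\sum_{I\ne\emptyset}\rho(w,w')^{|I|}\hat f(I)\hat g(I)$. By the Cauchy-Schwarz inequality,
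\[
\rho(wi,w'i')^2\le\Gamma(1-\eta),\qquad\Gamma(r)\triangleq\frac1{\Var f}\sum_{I\ne\emptyset}r^{|I|}\hat f(I)^2\le r .
\]
This proves (ii), which for $q=2$ appears in~\cite{BT}.

For (iii), we first show that there are absolute constants $c_2\in(0,1)$ and $C_2\ge2$ with
\begin{equation}
1-\Gamma(1-\eta)\ge c_2\sqrt\eta\qquad\text{whenever }C_2/\sigma^2\le\eta\le1.\label{eq:ns}
\end{equation}
We may assume that $\eta\le\frac12$. After complementing the bits and $f$ if necessary, we may also assume that $k\ge\mu$. Resample each bit independently with probability $\eta$, and let $S'$ be the new sum. Then
\[
1-\Gamma(1-\eta)=\frac{\Pr(S\ge k,\ S'<k)}{\Var f}\ge\Pr(S'<k\mid S\ge k).
\]
Let $h=\lceil\sigma\sqrt\eta\rceil$. By~\eqref{eq:hazard}, $\Pr(S<k+h\mid S\ge k)\ge1-(1-p_*)^h\ge c\sqrt\eta$. Given $S=s\in[k,k+h)$, the variable $S'$ is a sum of independent bits. Since $s\ge qx-1$, its mean is $s-\eta(s-qx)\le k+h$ and its variance is at least $s\eta(1-x)/2\ge\eta\sigma^2/4$. The Berry-Esseen theorem gives $\Pr(S'\le k-1\mid S=s)\ge Q(6)-C/(\sigma\sqrt\eta)$. This is at least $Q(6)/2$ for large $C_2$, and~\eqref{eq:ns} follows.

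Let $a$ be the coefficient of $r$ in $\Gamma(r)$. Then $1-\Gamma(1-\eta)\le\eta+1-a$. For large $\sigma$, using~\eqref{eq:ns} at the value $c_2^2/4$ gives $1-a\ge c_2^2/4$. Thus $\Gamma(r)\le ar+(1-a)r^2\le r\big(1-\frac14c_2^2(1-r)\big)$. Together with~\eqref{eq:ns}, this proves (iii).
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{sec:moments}

Let $g$ be continuous, symmetric about $\frac12$, and nondecreasing on $[0,\frac12]$, with $g(0)=0$. Put $\bar g(z)=g(Q(z))$. Decomposing $g$ into its level sets gives $\sum_ig(\psi_i(x))=\int_0^\infty(k_x(z)-k_x(-z))\,(-\dd\bar g(z))$. By~\eqref{eq:q1} and integration by parts,
\begin{equation}
\Big|\sum_{i\in\cQ}g(\psi_i(x))-\sigma\int_{-\infty}^\infty\bar g(z)\,\dd z\Big|\le2\bar g(0)+4\int_0^\infty z\bar g(z)\,\dd z.\label{eq:layer}
\end{equation}
Let $U=\min\{V,q^{-1/2}\}$. We claim that, for an absolute constant $C_3$,
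\begin{equation}
|TV-\kappa V|\le C_3U,\qquad TU\le1.2\,U+C_3\alpha V,\qquad TW\le C_3V+C_3\alpha(\ln q)W.\label{eq:drift}
\end{equation}
By symmetry, take $x\le\frac12$. If $\sigma\ge\frac1{10}$, then the first two bounds follow from~\eqref{eq:layer}, because $\bar V(z)\le e^{-z^2/4}$ and $\bar U(z)\le\min\{e^{-z^2/4},q^{-1/2}\}$. If $\sigma<\frac1{10}$, then $U(x)=V(x)$ and $\sqrt{qx}\le1.01\sigma$. Both bounds now follow from
\[
(TU)(x)\le(TV)(x)\le q^{-1/2}\sum_{j\ge1}(qx)^{j/2}\le1.2\,V(x).
\]
For the third bound, let $j=|i-qx|$. By~\eqref{eq:bern}, $V(\psi_i(x))^2\le e^{-j^2/(2\sigma^2+j)}$, so $W(\psi_i(x))\le\min\{2,\,4\sigma^2/j^2+2/j\}$. The sum over $i$ is at most $C(\sigma+\ln q)$, which suffices if $V(x)\ge q^{-2}$. Otherwise~\eqref{eq:tiny} gives $W(\psi_i(x))\le2W(x)/(i+1)$, and the sum is at most $CW(x)\ln q$. This proves~\eqref{eq:drift}.

Next, we show by induction that $(T^kU)(\epsilon)\le C_4\alpha A_k$ and $(T^kW)(\epsilon)\le C_4A_k$. Choose $C_4\ge4C_3$, depending on $\epsilon$, so that this holds for $k=0$. If it holds for $k$, then~\eqref{eq:drift} gives $|A_{k+1}-\kappa A_k|\le C_3C_4\alpha A_k$, and so $A_{k+1}\ge\frac32A_k$ for large $q$. It also gives
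\[
(T^{k+1}U)(\epsilon)\le(1.2C_4+C_3)\alpha A_k\le C_4\alpha A_{k+1},\qquad
(T^{k+1}W)(\epsilon)\le C_3(1+C_4\alpha\ln q)A_k\le C_4A_{k+1}.
\]
This proves the first two statements of the lemma. For the third, \eqref{eq:drift} shows that $T(V+C_4U)\le(\kappa+C\alpha)(V+C_4U)$, and $U\le V$. The formula for $A_{n-1}$ follows because $n\alpha=\ln N/\sqrt q$.\hfill\IEEEQED

\smallskip
We record a consequence for later use. Let $K_k=\sum_{w\in\cQ^k}V(x_w)=q^{k/2}A_k$ and $K=K_m$. Define a probability measure on $\cQ^m$ by $\pi(v)=V(x_v)/K$. Then
\begin{equation}
\frac1N\sum_v(r_v-qx_v)=\frac{A_m}{\sqrt N}\;\E_\pi\frac{r_v-qx_v}{\sigma_v}.\label{eq:norm}
\end{equation}
Let $v^k$ denote the prefix of $v$ of length $k$. By Lemma~\ref{lem:moments},
\begin{equation}
\pi\{v^k=w\}=\frac{q^{(m-k)/2}(T^{m-k}V)(x_w)}K\le Ce^{C\alpha(m-k)}\frac{V(x_w)}{K_k}.\label{eq:prefix}
\end{equation}
The same lemma gives $\sum_{w\in\cQ^k}W(x_w)\le CK_k$. Since $V\ln(1/V)\le W$, and $V\le W\theta\ln(1/\theta)$ when $V\le\theta\le1/e$, we obtain
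\begin{equation}
\E_\pi\ln\frac1{V(x_{v^k})}\le Ce^{C\alpha(m-k)},\qquad\pi\{V(x_{v^k})\le\theta\}\le Ce^{C\alpha(m-k)}\,\theta\ln\frac1\theta.\label{eq:tails}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:ach}}\label{sec:ach}

We apply Dudley's chaining method~\cite{Dudley} to $\hat S_v\triangleq S_v-qx_v$. Note that $\ln N<\ln^2q$.

\emph{Partitions.} Let $J=\lceil\log_2q\rceil$ and $\eta_{s,k}=2^{-s2^{m-k}}$, so that $\eta_{s,k-1}=\eta_{s,k}^2$. For $1\le s\le J$, give each $v\in\cQ^m$ a label with $m$ entries. Entry $k$ is the $k$-th letter of $v$ if $\eta_{s,k}\le1/q$, and it is $\lfloor x_{v^k}/\eta_{s,k}\rfloor$ otherwise. The logarithm of the number of labels is at most $H_s\triangleq\min\{sD,\ln N\}$. Choose one word for each label that occurs, and let $v[s]$ be the chosen word with the same label as $v$. Then $v[J]=v$.

The recorded letters form a prefix. Hence $v'=v[s]$ satisfies $|x_{v^k}-x_{v'^k}|\le\eta_{s,k}$ for all $k$. Let $y_k=\ln\max\{1,d(v^k,v'^k)/\eta_{s,k}\}$. Then $y_0=0$, and dividing the bound of Lemma~\ref{lem:dist} by $\eta_{s,k}$ gives
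\begin{equation}
y_k\le\tfrac12y_{k-1}+\ln\frac C{V(x_{v^{k-1}})}.\label{eq:yk}
\end{equation}
Since $V\le\frac12$, it follows that, for a suitable absolute constant $C$,
\begin{equation}
d(v,v[s])\le2^{s_v-s}\,V(x_v)^2,\qquad s_v\triangleq\Big\lceil C\sum_{k=0}^m2^{k-m}\ln\frac1{V(x_{v^k})}\Big\rceil.\label{eq:diam}
\end{equation}
By~\eqref{eq:tails}, $\E_\pi s_v\le C$.

\emph{Chaining.} Let $\tau_s=2H_s+s+t+2$. Then $\tau_s\le Cs(D+t)$ and $\tau_s\le C\ln^2q$. At level $s$ there are at most $e^{H_s}$ words $v[s]$ and at most $e^{2H_s}$ pairs $(v[s],v[s-1])$. By~\eqref{eq:bern}, outside an event of probability $\sum_s4e^{-s-t-2}\le P/2$, we have for all $v$ and $s$
\begin{align*}
|\hat S_{v[s]}|&\le\sigma_{v[s]}\sqrt{2\tau_s}+\tau_s,\\
|\hat S_{v[s]}-\hat S_{v[s-1]}|&\le\sqrt{2q\,d(v[s],v[s-1])\,\tau_s}+2\tau_s\qquad(s\ge2).
\end{align*}
By~\eqref{eq:diam}, $q\,d(v[s],v[s-1])\le3\cdot2^{s_v-s}\sigma_v^2$. Summing the second bound over the levels above $s$ yields
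\begin{equation}
|\hat S_v-\hat S_{v[s]}|\le C\sigma_v\sqrt{s2^{s_v-s}(D+t)}+C\ln^3q.\label{eq:osc}
\end{equation}
If $s_v\le J$, then $\sigma_{v[s_v]}^2\le2\sigma_v^2$ by~\eqref{eq:diam}, and we combine~\eqref{eq:osc} with the first bound at level $s_v$. If $s_v>J$, we use the first bound at level $J$ alone. In both cases,
\begin{equation}
|\hat S_v|\le b_v\triangleq C\sigma_v\sqrt{s_v(D+t)}+C\ln^3q.\label{eq:bv}
\end{equation}

\emph{The code.} Let $u=P/(2N)$. Put $r_v=0$ if $x_v<u$, put $r_v=q$ if $x_v>1-u$, and otherwise put $r_v=\min\{q,\lfloor qx_v+b_v\rfloor\}$. Words of the first kind cause a failure with probability at most $Nu=P/2$, so the total failure probability is at most $P$. Words of the first two kinds contribute at most $Nu\le1$ to the sum in~\eqref{eq:gap}. Words of the third kind have $W(x_v)\ge1/\ln(1/u)$, so there are at most $CK\ln^2q$ of them. Therefore
\[
N\Delta\le C\sqrt q\,K\sqrt{D+t}\;\E_\pi\sqrt{s_v}+CK\ln^5q+1\le C\sqrt q\,K\sqrt{D+t}.
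\]
Since $\sqrt q\,K=\sqrt NA_m$, the lemma follows.\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:conv}}\label{sec:conv}

Let $Z_v=\hat S_v/\sigma_v$. We first show that weakly correlated channels need almost the same margin as independent ones. The argument combines the second moment method with concentration, an idea used by Frieze~\cite{Frieze}.

\begin{lem}\label{lem:minor}
For $\theta,\delta\in(0,\frac14)$, there are $\rho_0,a_0,z_0>0$ such that the following holds. Let $\cF\subseteq\cQ^m$ be nonempty, with $V(x_v)\ge\theta$ for all $v\in\cF$ and $\rho(v,v')\le\rho_0$ for all distinct $v,v'\in\cF$. If $z_0\le z\le a_0\sqrt q$ and $z^2\le2(\ln|\cF|+t)$, then $M=\max_{v\in\cF}Z_v$ satisfies $\Pr(M>(1-\delta)z)>P$.
\end{lem}
\begin{IEEEproof}
Let $\beta=\theta^2\delta^2/32$, $y=(1-\delta/2)z$, and $y'=(1+\beta/4)y$. For small $a_0$ and large $z_0$, \eqref{eq:q1} gives $k_{x_v}(y')>qx_v+\sigma_vy$. Hence $\Pr(Z_v>y)\ge Q(y')\ge e^{-(1+\beta)y^2/2}$. If $\rho_0+a_0/\theta\le\beta$, then~\eqref{eq:bern} applied to $Z_v+Z_{v'}$ gives $\Pr(Z_v>y,Z_{v'}>y)\le e^{-(1-\beta)y^2}$ for $v\ne v'$. The second moment method now yields
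\[
\Pr(M>y)\ge\tfrac12\min\big\{|\cF|e^{-(1+\beta)y^2/2},\ e^{-2\beta y^2}\big\}\ge\tfrac12\min\big\{Pe^{\delta z^2/4},\ e^{-2\beta z^2}\big\}.
\]
Suppose that $\Pr(M>(1-\delta)z)\le P$. For large $z_0$, the last display then forces $\Pr(M>y)\ge\frac12e^{-2\beta z^2}$.

On the other hand, changing one of the $q$ independent copies changes $M$ by at most $1/(\theta\sqrt q)$. By the bounded differences inequality~\cite{BLM}, each of the events $\pm(M-\E M)\ge a$ has probability at most $e^{-2\theta^2a^2}$. Since $P\le\frac14$, this gives $\E M\le(1-\delta)z+1/\theta$. For $z\ge4/(\theta\delta)$, it then gives $\Pr(M>y)\le e^{-\theta^2\delta^2z^2/8}=e^{-4\beta z^2}$. This is a contradiction for large $z_0$.
\end{IEEEproof}

Fix $\delta\in(0,\frac14)$. In the rest of this subsection, the constants and $q_0$ may depend on $\delta$. By~\eqref{eq:tails}, we can choose $\theta\in(0,\frac14)$ with $\pi\{V(x_v)<\theta\}\le\delta/2$. Take $\rho_0,a_0,z_0$ from Lemma~\ref{lem:minor}. Choose an integer $L\ge1$ with $(1-c_1^3/e)^L\le\rho_0^2$, and put $k_0=L+\lceil\log_2\ln q\rceil$. Call $v$ \emph{good} if $V(x_v)\ge\theta$ and $V(x_{v^k})\ge q^{-1/10}$ for all prefixes with $k\ge m-k_0$. By~\eqref{eq:tails}, the good words have mass at least $1-\delta$.

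\emph{Decorrelation.} Let $v$ be good, let $v'\in\cQ^m$, and put $\eta_k=1-\rho(v^k,v'^k)^2$. We claim that $\rho(v,v')\le\rho_0$ whenever
\begin{equation}
\eta_j\ge\max\big\{q^{-2/3},\ \exp(-2^{m-L-j})\big\}\qquad\text{for some }j\ge1\text{ with }m-k_0\le j\le m-L.\label{eq:sep}
\end{equation}
By Lemma~\ref{lem:corr}(ii), $\eta_k$ is nondecreasing. For $k\ge j$, we have $\eta_k\sigma_{v^k}^2\ge q^{2/15}$, so Lemma~\ref{lem:corr}(iii) applies. Its first bound gives $\ln(c_1^2/\eta_{k+1})\le\frac12\ln(c_1^2/\eta_k)$, and hence $\eta_{m-L}\ge c_1^2/e$. Its second bound, applied to the last $L$ steps, gives $\rho(v,v')^2\le(1-c_1^3/e)^L$. This proves the claim.

\emph{Large weakly correlated families.} Let $\cB$ be any set of good words with $\pi(\cB)\ge\delta$. We construct a nonempty $\cF\subseteq\cB$ whose pairwise correlations are at most $\rho_0$.
\begin{itemize}
\item Suppose that $m>k_0$, and let $j=m-k_0$. By~\eqref{eq:prefix}, each prefix of length $j$ has mass at most $Cq^{-j/2}$. Choose one word of $\cB$ for each such prefix that occurs. By parts (i) and (ii) of Lemma~\ref{lem:corr}, any two chosen words have $\eta_j\ge c/\sqrt q$, so~\eqref{eq:sep} holds. We obtain $\ln|\cF|\ge\frac j2\ln q-C$, while $D\le(j+L+3)\ln q$.
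\item Suppose that $L<m\le k_0$, and let $\eta=\max\{q^{-1/4},\exp(-2^{m-L-1})\}$. By~\eqref{eq:prefix}, the words of $\cB$ have at least $c\sqrt q$ different first letters. So we can choose $c/\eta$ words whose first letters are at least $2\eta\sqrt q/c_1$ apart. By Lemma~\ref{lem:corr}(i), any two of them have $\eta_1\ge\eta$, so~\eqref{eq:sep} holds. Since $2^m\le2^{L+1}\ln q$, we obtain $\ln|\cF|\ge c2^m-C$, while $D\le2^{m+1}$.
\item Suppose that $m\le L$. Then $D\le C$, and we take a single word.
\end{itemize}
Thus there is a number $H\in[0,\ln N]$, independent of $\cB$, with $\ln|\cF|\ge H\ge cD-C$. If $n/\ln\ln q\to\infty$, then the first case applies and we can take $H=(\frac12-o(1))\ln N$.

\emph{The bound.} Let $z=\sqrt{2(H+t)}$. Since $t\ge\ln4$, we have $z\ge c\sqrt{D+t}$. If $z<z_0$, then~\eqref{eq:base} already gives the first statement of Lemma~\ref{lem:conv}. So let $z\ge z_0$. We also have $z\le a_0\sqrt q$, because $z^2\le C\ln N\le C\sqrt q\ln q$.

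Let $(r_v)$ be feasible in~\eqref{eq:gap}, and let $\cB$ be the set of good words with $r_v\le qx_v+(1-\delta)z\sigma_v$. If $\pi(\cB)\ge\delta$, then Lemma~\ref{lem:minor} shows that the failure probability exceeds $P$. Hence $(r_v-qx_v)/\sigma_v>(1-\delta)z$ on a set of mass at least $1-2\delta$. For every other word, $\Pr(S_v>r_v)\le P$ implies $r_v\ge k_{x_v}(\frac12)$. So $r_v-qx_v\ge-CW(x_v)\ln q$ by~\eqref{eq:q2}. Using~\eqref{eq:norm} and $\sum_vW(x_v)\le CK$, we conclude that
\begin{equation}
\Delta\ge\frac{A_m}{\sqrt N}\big((1-3\delta)z-C\alpha\big).\label{eq:final}
\end{equation}
The first statement follows with $\delta=\frac18$. For the second, $z^2=(1-o(1))(\ln N+2t)\to\infty$, and $\delta$ is arbitrary.\hfill\IEEEQED

\section{Erasure Channels with Fixed Alphabets and Large Kernels}\label{sec:fixed}

The chaining argument does not need the kernel to be exactly MDS. In this section, $q$ is any prime power and the kernel is an invertible $\ell\times\ell$ matrix $G$ over $\F_q$.

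\begin{thm}\label{thm:fixed}
Fix a prime power $q$, an integer $n\ge1$, and $P\in(0,\frac14]$. Let $G$ be uniform on $GL(\ell,\F_q)$ and let $N=\ell^n$. With probability tending to $1$ as $\ell\to\infty$, the transform $G^{\otimes n}$ has an information set whose SC failure probability on the QEC is at most $P$ and whose rate is at least
\[
1-\epsilon-C\kappa^n\sqrt{\frac{2^n+\ln(1/P)}N}.
\]
Here $C$ depends only on $\epsilon$. Encoding and decoding take $O(nN^{1+2/n})$ field operations.
\end{thm}
\begin{IEEEproof}
There are $nN/\ell$ copies of the kernel, and each needs one Gaussian elimination once its erasure pattern is known. This gives the complexity. For the rest, we keep the earlier notation with $\ell$ in place of $q$ as the kernel size, and we use~\eqref{eq:psi} for all integers $i$. We take $\ell$ large, so that $D=2^n-1$.

\emph{The kernel.} We first show that $G$ acts almost like~\eqref{eq:rec}; compare~\cite{FHMV}. Let $\mathcal C_i$ be the span of the last $\ell-i$ rows of $G$. For a set $e$ of $s$ erased positions, let $a_i$ be the dimension of the subcode of $\mathcal C_i$ supported on $e$. The erasure indicator of input $i$ is $f_i(e)=a_i-a_{i+1}$, and $f_i$ replaces the threshold function in~\eqref{eq:rec}. Since $\sum_if_i(e)=s$, the mean erasure probability is still preserved.

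Let $h=\lceil8\log_2N\rceil$. Call $e$ \emph{regular} if $f_i(e)=1$ for all $i<s-h$ and $f_i(e)=0$ for all $i\ge s+h$. The second condition holds unless $\mathcal C_{s+h}$ has a nonzero word supported on $e$. The first holds unless $\mathcal C_{s-h}^\perp$ has a nonzero word supported outside $e$. A uniform subspace of codimension $i$ contains a given nonzero vector with probability at most $q^{-i}$. So each of these two events has probability at most $q^{-h}\le N^{-8}$. By Markov's inequality, with probability $1-O(1/N)$, the fraction of irregular sets of each size is at most $N^{-6}$. Fix such a $G$. Then
\begin{equation}
\psi_{i+h}(x_w)-N^{-6}\le x_{wi}\le\psi_{i-h}(x_w)+N^{-6},\qquad\Pr\big(E_{wi}\ne\ind\{S_w>i\}\big)\le\frac{Ch}{\sigma_w}.\label{eq:near}
\end{equation}

\emph{Polarization.} Let $u=N^{-3}$ and $z_u=Q^{-1}(u)$. Call a word \emph{active} if all its prefixes $w$, itself included, have $u<x_w<1-u$. For $0\le z\le z_u$, define $z'$ by $Q(z')=Q(z)-N^{-6}$, so that $z'-z\le CN^{-3}$. By~\eqref{eq:near} and~\eqref{eq:q1}, the number of $i$ with $Q(z)<x_{wi}<Q(-z)$ is at most
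\[
k_{x_w}(z')-k_{x_w}(-z')+2h\le2\sigma_wz+C\ln N .
\]
Taking $z=z_u$ shows that there are at most $(C\sqrt{\ell\ln N})^k$ active words of length $k$. Integrating over level sets as in~\eqref{eq:layer} shows that
\begin{equation}
\sum_{i:\,wi\text{ active}}V(x_{wi})\le\kappa\sigma_w+C\ln N,\qquad\sum_{i:\,wi\text{ active}}W(x_{wi})\le C\sigma_w+C\ln N.\label{eq:act}
\end{equation}
Now consider the sum of $V(x_v)\ln(1/V(x_{v^k}))$ over active words $v$ of length $m$, and sum out the letters from last to first. At position $k$ (if $k\ge1$), use $V\ln(1/V)\le W$ and the second bound in~\eqref{eq:act}. Everywhere else, use the first. The logarithm is $O(\ln N)$ on active words, so the error terms total $\ell^{(m-1)/2}$ times a power of $\ln\ell$. With $s_v$ as in~\eqref{eq:diam}, we obtain
\begin{equation}
\sum_{v\text{ active}}V(x_v)\,s_v\le C(\kappa\sqrt\ell)^m.\label{eq:sumsv}
\end{equation}

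\emph{Chaining.} By the second part of~\eqref{eq:near}, Lemma~\ref{lem:dist} remains true with $\sqrt{d(w,w')}+\ell^{-1/3}$ in place of $\sqrt{d(w,w')}$. Here we use that $\sigma_{w'}^2\ge\sigma_w^2/2$ in the only nontrivial case, $d(w,w')\le V(x_w)^2/2$. Let $J'=\lfloor2^{-n}(\log_2\ell)/3\rfloor$. For $s\le J'$, we have $\eta_{s,k}\ge\ell^{-1/3}$. So the extra term only changes the constant in~\eqref{eq:yk}, and~\eqref{eq:diam} still holds.

Run the argument of Section~\ref{sec:ach} on the active words, with the levels $1,\ldots,J'$ and one last level $v[J'+1]=v$, for which $H_{J'+1}=\ln N$. The last level adds at most
\[
C\sigma_v\min\{1,2^{(s_v-J')/2}\}\sqrt{\ln N}+C\ln N
\]
to the bound on $|\hat S_v|$. The minimum is at most $Cs_v/J'$, and $\sqrt{\ln N}/J'\to0$. Thus, with probability at least $1-P/2$, all active $v$ of length $m$ satisfy
\[
|\hat S_v|\le b_v'\triangleq C\sigma_vs_v\sqrt{D+t}+C\ln^3\ell .
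\]

\emph{The code.} For an active $v$ of length $m$, freeze the channels $vi$ with $i<\lfloor\ell x_v+b'_v\rfloor+h$. Every other channel descends from a shortest inactive prefix $w$ of length at most $m$. Use all descendants of $w$ if $x_w\le u$, and freeze them all if $x_w\ge1-u$.

Since means are preserved, these descendants add at most $Nu$ to the failure probability and at most $u$ to the gap. The channels below an active $v$ fail only if $\hat S_v>b'_v$ or if the erasure pattern at $v$ is irregular. So the failure probability is at most $P/2+N^{-2}+N^{-5}\le P$. By~\eqref{eq:sumsv} and the count of active words, the gap is at most
\[
u+\frac1N\sum_{v\text{ active}}(b'_v+h)\le C\kappa^m\sqrt{\frac{D+t}N}+o(N^{-1/2}).
\]
This proves the theorem.
\end{IEEEproof}

\section{Conclusion}

We have determined the order of the gap to capacity of the Mori-Tanaka codes under SC decoding for $q\ge\ln^2N$, and its leading constant in two regimes. With a bounded number of stages, the erasure events are so strongly correlated that the gap has the optimal order $N^{-1/2}$. Large random kernels achieve the same order over every finite field, with decoding complexity $O(N^{1+\delta})$.

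Two questions are not answered here. For fixed $q$ and $n\to\infty$, our bounds differ by a factor $N^{O(1/\sqrt q)}$, so they do not give the exact order of the gap. Also, the chaining argument uses the Boolean structure of erasures, and we do not know how to carry it out for noisy channels.

\appendix[The Limiting Constant for a Fixed Number of Stages]

We prove Theorem~\ref{thm:main}(c). Fix $n$ and $P$, let $q\to\infty$, and associate with $v\in\cQ^m$ the point $\xi(v)=(x_{v^1},\ldots,x_{v^m})\in(0,1)^m$.

\emph{The Gaussian limit.} Let $\nu_1$ be the image under $Q$ of the probability measure $V(Q(z))\,\dd z/\kappa$, and let $\nu=\nu_1^{\otimes m}$. For smooth $g$ with compact support in $(0,1)$, \eqref{eq:q1} gives $\sum_ig(\psi_i(x))=\sigma\int g(Q(z))\,\dd z+O_g(1)$, uniformly in $x$. Applying this to each letter, from last to first, shows that the law of $\xi(v)$ under $\pi$ converges weakly to $\nu$.

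Define continuous functions $\varrho_k(\xi,\xi')$ as follows. Let $\varrho_0=1$. Given standard normal variables $G,G'$ that are jointly Gaussian with correlation $\varrho_{k-1}(\xi,\xi')$, let $\varrho_k(\xi,\xi')$ be the correlation of $\ind\{Q(G)<\xi_k\}$ and $\ind\{Q(G')<\xi'_k\}$. By~\eqref{eq:rec}, the bivariate central limit theorem, and induction on $k$, we have $\rho(v,v')\to\varrho_m(\xi,\xi')$ whenever $\xi(v)\to\xi$ and $\xi(v')\to\xi'$ in $(0,1)^m$.

For fixed $s$ and large $q$, the labels of Section~\ref{sec:ach} correspond to the boxes of the grid with side lengths $\eta_{s,1},\ldots,\eta_{s,m}$. Let $\mathcal I_s$ be the set of boxes whose closure lies in $(0,1)^m$; for $m=0$ there is a single box. For $I\in\mathcal I_s$, let $Y^{(q)}_I$ be the $\pi$-average of $Z_v$ over the words with $\xi(v)\in I$. This is a normalized sum of $q$ bounded i.i.d.\ variables. So $(Y^{(q)}_I)$ converges in law to a centered Gaussian vector $(Y_I)$, where the covariance of $Y_I$ and $Y_{I'}$ is the $\nu\otimes\nu$-average of $\varrho_m$ over $I\times I'$. Define
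\begin{equation}
c_n(P)\triangleq\kappa^{n-1}\sup_{s\ge1}B_s,\qquad B_s\triangleq\inf\Big\{\sum_{I\in\mathcal I_s}\nu(I)\,b_I\ :\ \Pr(Y_I\le b_I\text{ for all }I\in\mathcal I_s)\ge1-P\Big\}.\label{eq:cn}
\end{equation}
This does not depend on $\epsilon$, and every feasible vector $(b_I)$ is nonnegative. Since $A_m\to V(\epsilon)\kappa^m$, it suffices to show that $\sqrt N\Delta/A_m\to\sup_sB_s$. Theorem~\ref{thm:main}(a) then shows that the limit is positive and finite.

\emph{Lower bound.} Take an optimal $(r_v)$, and let $b_I^{(q)}$ be the $\pi$-average of $(r_v-qx_v)/\sigma_v$ over $I$. With probability at least $1-P$, we have $Y^{(q)}_I\le b_I^{(q)}$ for all $I$. As in the proof of~\eqref{eq:final}, the negative terms contribute only $O(\alpha)$ to the expectation in~\eqref{eq:norm}. By Theorem~\ref{thm:main}(a), the $b_I^{(q)}$ are therefore bounded, and each of their limit points is feasible in~\eqref{eq:cn}. Hence $\liminf\sqrt N\Delta/A_m\ge B_s$ for every $s$.

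\emph{Upper bound.} Fix $\delta>0$ and define $P'>0$ by $Q(Q^{-1}(P)+\delta)=P-2P'$. Each $Y_I$ has variance at most $1$. By the Gaussian isoperimetric inequality~\cite{BLM}, for every $s$ and every feasible $(b_I)$,
\begin{equation}
\Pr(Y_I<b_I+2\delta\text{ for all }I\in\mathcal I_s)\ge1-P+2P'.\label{eq:iso}
\end{equation}
Apply Section~\ref{sec:ach} with $P'$ in place of $P$. Keep its choice of $r_v$ for the words with $\xi(v)$ outside $\Omega=[\theta,1-\theta)^m$, where $\theta$ is a small power of $\frac12$. Since $\E_\pi s_v\le C$, the Cauchy-Schwarz inequality lets us choose $\theta$ so that these words contribute at most $\delta+o(1)$ to the expectation in~\eqref{eq:norm}.

On $\Omega$, the numbers $s_v$ are bounded and $V(x_v)$ is bounded below. So for a large fixed $s$ and all large $q$, \eqref{eq:osc} and~\eqref{eq:bv} imply that $Z_v$ varies by at most $\delta$ within each box $I\subseteq\Omega$ of $\mathcal I_s$. Take a feasible $(b_I)$ within $\delta$ of the infimum $B_s$, and put $r_v=\lfloor qx_v+(b_I+3\delta)\sigma_v\rfloor$ when $\xi(v)\in I\subseteq\Omega$. By~\eqref{eq:iso}, the failure probability is at most $P-2P'+o(1)+P'\le P$. Therefore $\limsup\sqrt N\Delta/A_m\le\sup_sB_s+5\delta$, and letting $\delta\to0$ finishes the proof.\hfill\IEEEQED

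\end{document}
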